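# Finger Search in Grammars, by Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** A grammar that generates a single string is a standard form of compressed text. We show how to move a finger $d$ positions in such a string, or read the letter $d$ positions from the finger, in $O(\log d)$ worst-case time, using space linear in the size of the grammar. The best previous linear-space bound for a movable finger had an extra additive term, an iterated logarithm of the string length. Our grammar may also grow, at a cost of $O(1)$ worst-case time per rule. To achieve this we take an idea from rank-pairing heaps: treat each combining step as a match in a tournament, and track sizes by ranks instead of rebalancing. This gives a short, on-line proof that every grammar has an equivalent one of linear size in which each variable has height logarithmic in its length.

## 1 Introduction

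A *straight-line grammar* (henceforth a *grammar*) is a sequence of variables, each defined either as a letter or as the concatenation of two earlier variables. Each variable $X$ generates one string, whose length we denote by $|X|$. We build a grammar by the following operations:

- *make*$(a)$: return a new variable that generates the letter $a$.
- *concat*$(Y,Z)$: return a new variable $X=YZ$. Variables $Y$ and $Z$ remain available and may be equal.

The *finger search problem* is to support three more operations without decompressing the strings:

- *set-finger*$(X,i)$: return a finger at position $i$ of $X$.
- *move*$(f,\delta)$: add $\delta$, which may be negative, to the position of finger $f$.
- *peek*$(f,\delta)$: return the letter at offset $\delta$ from finger $f$.

We denote by $g$ the number of variables and by $N\ge2$ the greatest length of a variable, so that $\lg N\le g$, where $\lg$ is the binary logarithm. In stating bounds we put $d=|\delta|+2$. Our model is a pointer machine that can add, subtract, halve and compare $O(\log N)$-bit integers in constant time. All bounds are deterministic and worst-case.

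In $s$ steps such a machine can reach only $2^{O(s)}$ cells, so peeking into a string of distinct letters takes $\Omega(\log d)$ time. We match this bound in $O(g)$ space.

Bille et al. [2] showed how to read any letter in $O(\log N)$ time and $O(g)$ space. Bille, Christiansen, Cording and Gørtz [1] introduced finger search in grammars. They obtained $O(\log d)$ time for a finger that stays where it is set, and $O(\log d+\log\log N)$ time for one that moves. Ganardi [6] improved the latter bound to $O(\log d+\log^{(t)}N)$ for any constant $t$, where $\log^{(t)}$ is the $t$-fold logarithm. To our knowledge it has remained open whether the additive term can be removed in linear space. Both solutions preprocess a fixed grammar. Both go through *fringe access*, the problem of reading a letter near an end of a given variable, which they solve with the same additive terms.

Search is easier in a shallow grammar. Rytter [14] and Charikar et al. [4] obtain height $O(\log N)$ by rebalancing at each concatenation, which can create $\Theta(\log N)$ variables per rule. Ganardi, Jeż and Lohrey [7] proved that $O(g)$ variables suffice in all. Ganardi [6] strengthened this so that every variable has height logarithmic in its own length. Both linear-size constructions are off-line.

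The closest on-line work concerns purely functional lists. Kaplan and Tarjan [10] concatenate in doubly logarithmic time. Brodal,ak Makris and Tsichlas [3] concatenate in $O(1)$ time and search in $O(\log N)$ time, by attaching the lighter list to the heavier one and deferring work. That already gives on-line random access. Their structure is not presented as a grammar, however, and they do not treat finger search.

Our starting point is the rank-pairing heap of Haeupler, Sen and Tarjan [8]. They view a heap as a tournament of fair and unfair matches, and they show that its trees need no rebalancing if ranks keep track of sizes. In Section 2 we carry this idea over to grammars. We obtain the height bound of [6] on-line, in $O(1)$ time per rule.

Our main result is in Section 3, where we use this height bound to move and peek in $O(\log d)$ time. We also remove the additive term from fringe access in a fixed grammar. In Section 4 we ask whether the construction can be simplified, and in Section 5 we list some open problems.

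## 2 Tournaments as Grammars

As the rules arrive we build a second grammar, whose variables we call *nodes*. We write $u\cdot v$ for a new node with children $u$ and $v$. If either argument is empty, $u\cdot v$ is the other one and nothing is created. Each node $v$ stores its length $|v|$. Its *height* $h(v)$ is the height of its derivation tree, which is zero for a letter. For each variable $X$ we build a node $\langle X\rangle$ that generates the same string. We never overwrite anything, so the data kept for $X$ stay valid however many later rules use $X$.

The *rank* of $X$ is $r(X)=\lfloor\lg|X|\rfloor$; we store $2^{r(X)}$ with $X$. We regard a rule $X=YZ$ as a match between $Y$ and $Z$. The match is *fair* if $r(X)$ exceeds both $r(Y)$ and $r(Z)$, as it always does when $r(Y)=r(Z)$. Otherwise it is *unfair*. In an unfair match exactly one of $Y$ and $Z$ has rank $r(X)$. This one is the *winner*. The other, the *loser*, has smaller rank.

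Each variable has a *core*, which is a node, and a left and a right list of losers.

- If $X$ is a letter, its core is that letter and its lists are empty.
- After a fair match, the core of $X$ is $\langle Y\rangle\cdot\langle Z\rangle$ and its lists are empty.
- After an unfair match, $X$ inherits the core and lists of the winner. The node of the loser is added at the outer end of the list on the loser's side.

In every case
$$\langle X\rangle=\mathit{left}\cdot(\mathit{core}\cdot\mathit{right}),$$
where *left* and *right* are nodes that generate the two lists. If $X$ has rank $r$, its core has length at least $2^r$, so each list has total length less than $W=2^r$. We never look inside a core or a loser. The remaining task is to add to a list in $O(1)$ time while keeping its long members near the top.

We store each list in a *ladder*. We describe a right ladder; a left ladder is its mirror image. The nodes in the list are its *items*. A *bundle* of order $0$ is an item, and a bundle of order $t+1$ is a node whose children are bundles of order $t$.

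A ladder consists of *levels* $0,1,\dots,j$. Level $t$ has a *shelf* $S_t$, which is a node or empty, and a *buffer* $B_t$ holding at most two bundles of order $t$. The number of these bundles is the *digit* of the level. The ladder represents the string
$$S_0S_1\cdots S_j\,B_j\cdots B_1B_0 .$$
Let $w_t$ be the total length of the shelves and buffers on levels $t$ and above. The *capacity* of level $t$, which we store with the level, is $W/2^t$.

To add an item, put it at the right end of $B_0$, creating level $0$ if necessary. Then find the lowest level $t$ whose digit is not 1. If there is one and its digit is 2, do the following step once:

*Carry:* Remove the two bundles from $B_t$ and pair them to form a bundle $y$. If $w_{t+1}+|y|\le W/2^{t+1}$, put $y$ at the right end of $B_{t+1}$, creating level $t+1$ if necessary. Otherwise, let $T$ be a node that generates the string of the levels above $t$, set $S_t=T\cdot y$, and discard the levels above $t$.

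Without its capacity test this is a binomial queue driven by a redundant counter in the manner of Clancy and Knuth [5]. The test stops long items from sinking deep.

**Lemma 1.** *No digit exceeds 2, $w_t\le W/2^t$ for every $t$, and a carry writes only to an empty shelf. Hence the ladder represents the concatenation of its items in order.*

*Proof.* List the digits from level $0$ upward and erase the 1's. We claim that after each addition every 2 in this sequence is immediately preceded by a 0.

By the claim, the digit of level $0$ is at most 1 before an addition. Increasing it either deletes a leading 0 from the sequence or inserts a leading 2. Afterward only a leading 2 can violate the claim, and this 2 is not followed by a 2. Thus if there is a carry from level $t$, the digit of level $t+1$ is at most 1. The carry turns the leading 2 into a 0. It then inserts a 2 just after this 0, deletes a 0 just after it, creates a new level of digit 1, or discards the rest of the sequence. Each of these restores the claim.

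We have $w_0<W$ by the choice of $W$. For $t\ge0$, the value $w_{t+1}$ increases only in a carry from level $t$, which tests the capacity. A non-empty shelf $S_t$ has length greater than $W/2^{t+1}$. If a carry wrote to such a shelf, we would have $w_t\ge|S_t|+w_{t+1}+|y|>W/2^t$, a contradiction. ∎

To implement a ladder we group its levels into *blocks*, as Kaplan and Tarjan do in their functional deques [11]. Each level of digit 0 or 2 is a block, and so is each maximal run of levels of digit 1. For a block consisting of levels $s$ through $u$ we keep the nodes
$$L=S_s\cdot(S_{s+1}\cdot(\cdots S_u)),\qquad R=((B_u\cdots)\cdot B_{s+1})\cdot B_s,\qquad T_s=L\cdot(T_{u+1}\cdot R).$$
Here a buffer with two bundles stands for their pair, and $T_{j+1}$ is empty. Node $T_s$ generates the string of levels $s$ and above, and $T_0$ is the node for the whole list.

A ladder is a linked list of its blocks, lowest first. A block is a linked list of its levels, lowest first. Each cell of a block stores the $L$ and $R$ of the part of the block from that cell upward. We can therefore remove the lowest level of a block, or put a new lowest level on it, with $O(1)$ new nodes.

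An addition changes level $0$ and then possibly levels $t$ and $t+1$. Level $t$ is a block by itself, either the first or the second, and it remains a block by itself. Hence level $t+1$, if it exists, begins a block, and $T_{t+1}$ supplies both $w_{t+1}$ and the node $T$ needed by the carry. Only the lowest levels of $O(1)$ initial blocks change, and two runs never have to be joined. We rebuild these blocks and share the rest of the ladder with its previous version. An addition thus takes $O(1)$ time.

It remains to bound heights. The *level* $\rho(x)$ of an item $x$ is the highest level whose buffer it has entered, alone or inside a bundle. By Lemma 1,
$$|x|\le W/2^{\rho(x)}. \tag{1}$$

**Lemma 2.** *At all times, including just before a carry, if level $s$ begins a block then each item $x$ in $T_s$ has depth at most $5\rho(x)-4s+5$ in $T_s$.*

*Proof.* We use induction on the number of changes to the ladder. Let $x$ lie on the shelf or in the buffer of level $t\ge s$, and let the block containing $t$ begin at level $s'$. Node $T_{s'}$ has depth at most $2(s'-s)$ in $T_s$. Shelf $S_t$ and the bundles of $B_t$ have depth at most $t-s'+3$ in $T_{s'}$. Hence they have depth at most $2(t-s)+3$ in $T_s$.

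Suppose $x$ is in $B_t$, or in the part $y$ of $S_t=T\cdot y$. Then $\rho(x)=t$, and the depth of $x$ is at most
$$2(t-s)+3+(t+2)\le5t-4s+5.$$
Otherwise $x$ is in the part $T$ of $S_t$, and $T$ was $T_{t+1}$ at an earlier time. By the induction hypothesis the depth of $x$ is at most
$$2(t-s)+4+5\rho(x)-4(t+1)+5\le5\rho(x)-4s+5.\qquad∎$$

**Theorem 1.** *Each make or concat takes $O(1)$ time and creates $O(1)$ nodes. Every variable $X$ satisfies $h(\langle X\rangle)\le12\,r(X)$, and every node $v$ satisfies $h(v)\le22\lg|v|$.*

*Proof.* A concat does at most one addition to a ladder and creates $O(1)$ other nodes. This gives the first statement.

We prove the second by induction on $r=r(X)$. If $r=0$, then $X$ is a letter. If $r>0$, the two children of the core have depth at most 3 in $\langle X\rangle$ and are nodes of variables of smaller rank. They contribute at most $3+12(r-1)$ to the height.

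Now let $x=\langle Y\rangle$ be an item in a ladder of $X$. Then $r-r(Y)\ge1$, and (1) gives $\rho(x)\le r-r(Y)$. By Lemma 2 the depth of $x$ in $\langle X\rangle$ is at most
$$5\rho(x)+7\le12\,(r-r(Y)).$$
So $x$ contributes at most $12r$ to the height.

For the third statement, let $v$ be a node other than a letter. If $v$ was not built for a ladder, it lies in some $\langle X\rangle$ and contains the core of $X$. Then $h(v)\le12\,r(X)\le12\lg|v|$.

If $v$ was built for a ladder, it lies in some $T_s$, and it is either a bundle or a concatenation of whole shelves and buffers. Let $x$ be an item in $v$. In the first case $x$ has depth at most $\lg|v|$ in $v$. In the second case $v$ contains the whole bundle of order $\rho(x)$ that contains $x$. Then $\rho(x)\le\lg|v|$, and $x$ has depth at most $5\lg|v|+5$ by Lemma 2. Since $h(x)\le12\lg|v|$ and $|v|\ge2$, we get $h(v)\le22\lg|v|$. ∎

Ladders use only the associativity of concatenation, so they also give an on-line form of the circuit balancing of [7]. Consider a circuit over a semiring whose gates arrive one at a time. Let $|X|$ be the number of leaves in the formula obtained by unfolding gate $X$. In a fair match the core is the gate applied to its two rebuilt inputs. In an unfair match the gate applies a map $z\mapsto azb+c$ to the winner, where one of $a,b,c$ is the loser and the others are 0 or 1.

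We keep these maps in a single ladder, giving each the length of its loser, and we use composition in place of concatenation. Composing two such maps, or applying one to the core, takes $O(1)$ gates and depth at most three. The proof of Theorem 1 then shows that $O(1)$ new gates per gate suffice to compute each $X$ in depth $O(\log|X|)$.

## 3 Finger Search and Fringe Access

From now on we use only the third statement of Theorem 1. (For a fixed grammar, the off-line construction of [6] would serve as well.)

The difficulty in moving a finger is that a short move can cross a boundary high in the derivation tree. We therefore keep no path to the finger. We keep a few shallow descriptions of the text around it, of doubly exponentially increasing lengths, and we refresh them in the background. Such lengths appear in Iacono's working-set structure [9]. Background refreshing is the global rebuilding of Overmars [13].

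A *window* for an interval $I$ of positions of $X$ is an AVL tree whose leaves are nodes that together generate, in order, the part of $X$ in $I$. Each tree node stores the total length of the leaves below it, and the window stores the first position of $I$. The tree is balanced by number of leaves, without regard to their lengths.

**Lemma 3.** *Given a window for an interval of $\ell\ge2$ positions, we can read any of its letters in $O(\log\ell)$ time. We can also extract a window for any subinterval $J$ in $O(\log\ell)$ time, leaving the given window unchanged.*

*Proof.* The tree has at most $\ell$ leaves, and each leaf is a node of height at most $22\lg\ell$. To read a letter, descend through the tree and then through a leaf.

To extract, find the one or two leaves containing the ends of $J$. Descend in them along the paths to these ends, collecting the $O(\log\ell)$ maximal nodes that lie inside $J$. Build an AVL tree on the nodes collected from each leaf. Split off the part of the given tree strictly between the two leaves, and concatenate the three trees. Splitting and concatenating AVL trees take time linear in their heights [12]. We copy each tree node that these operations would change. ∎

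Let $R_k=2^{2^k}$. For a finger in $X$, let $K\ge4$ be least such that $R_K\ge|X|$. The finger keeps its position and a *current* window $W_k$ at each *scale* $k=4,\dots,K$. Window $W_K$ consists of the single leaf $\langle X\rangle$ and never changes.

To *refresh* scale $k<K$ is to extract from $W_{k+1}$ a window for all positions of $X$ within distance $2R_k$ of the finger. We call $W_{k+1}$ the *source* of the new window. By Lemma 3 a refresh takes at most $\gamma2^k$ steps, for some constant $\gamma$. The *scale* of an offset $\delta$ is the least $k\ge4$ such that $|\delta|\le R_k$. It satisfies $2^k=O(\log d)$, and we find it by scanning upward from 4.

Background work is divided into *turns*, one per move. We keep a circular list of $2^K$ entries. Its $\tau$-th entry names the scale $j$ such that $2^j$ is the largest power of two dividing $\tau$, and the entry is idle unless $5\le j<K$. Each such scale $j$ gets a turn exactly once every $2^{j+1}$ moves.

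A *job* at scale $j$ is a refresh spread over $2^{j-1}$ consecutive turns of that scale, with at most $2\gamma$ steps per turn. The job uses the finger position and the window $W_{j+1}$ that were current at its first turn. At its last turn the result replaces $W_j$. The next job starts at the following turn of scale $j$.

To set a finger, compute the numbers $R_k$ by repeated doubling, build the circular list, and refresh scales $K-1$ down to $4$. This takes $O(2^K)$ time. To peek at an offset of scale $k$, read the letter from $W_k$. To move, do the following:

*Move:* Add $\delta$ to the position, and let $k$ be the scale of $\delta$. For $j=\min\{k,K-1\}$ down to $4$, cancel any job at scale $j$ and refresh scale $j$ at once. Then execute the next turn on the circular list.

We call the immediate refreshes *forced*, and we count set-finger as a move of scale $K$. A window is *live* if it is current or is being built by a job. Its *age* is the number of moves since the one in which its refresh began.

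**Lemma 4.** *A live window at scale $j<K$ has age at most $2\cdot4^j$, and $W_j$ contains every position of $X$ within distance $R_j$ of the finger. During a move of scale less than $j$, both statements hold already when the position has been updated.*

*Proof.* Scale 4 is refreshed in every move, so let $j\ge5$. The $2^{j-1}$ turns of a job span fewer than $4^j$ moves. Unless a forced refresh intervenes, the next job finishes exactly $4^j$ moves later. After a forced refresh, the first job finishes within $4^j$ moves. This gives the bound on the age.

Every move made since the refresh of $W_j$ began has scale less than $j$, since any other move would have cancelled or replaced this window. The finger has therefore drifted by at most
$$2\cdot4^jR_{j-1}\le R_{j-1}^2=R_j,$$
where we use $2j+1\le2^{j-1}$ for $j\ge5$. The window was built with radius $2R_j$, so it still covers radius $R_j$ around the finger. ∎

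Since $2R_j\le R_{j+1}$, Lemma 4 shows that the source of each refresh contains the required interval. For the first forced refresh of a move of scale $k<K$, this is the last statement of the lemma applied to scale $k+1$. For each later one, the source has just been refreshed. The lemma also shows that each peek finds its letter.

A window can share tree nodes with its source, with the source of its source, and so on. We call these windows its *ancestors*. They must be kept even when they are no longer current, and the next lemma bounds the space this takes.

**Lemma 5.** *Three regions of $O(2^j)$ cells at each scale $j$ suffice to store all live windows and their ancestors.*

*Proof.* Each refresh at scale $j$ writes its new tree nodes and working data into one region. A forced refresh at scale $j$ discards all live windows at scales $j$ and below. After it, no window built earlier at scale $j$ is live or has a live descendant. So a forced refresh can use any region, and it frees the other two.

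Between forced refreshes, let the jobs use the three regions cyclically. When a job reuses a region, the window $A$ stored there ceased to be current at least $4^j$ moves earlier. Suppose $A$ were an ancestor of a live window at a scale $i<j$. Each window was current when its child's refresh began. Applying Lemma 4 at scales $i,\dots,j-1$, we find that $A$ was current within the last
$$\sum_{l=i}^{j-1}2\cdot4^l<4^j$$
moves. This is a contradiction. ∎

**Theorem 2.** *A grammar can be maintained in $O(g)$ space so that make and concat take $O(1)$ time, set-finger takes $O(\log N)$ time, and move and peek take $O(\log d)$ time, all in the worst case. Each finger occupies $O(\log N)$ further space, which is $O(g)$.*

*Proof.* Theorem 1 gives the bounds for make and concat. Setting a finger takes $O(2^K)=O(\log N)$ time. By Lemma 5 the finger occupies $O(\sum_{j\le K}2^j)=O(\log N)$ space. A peek of scale $k$ takes $O(2^k)$ time by Lemma 3. A move of scale $k$ takes $O(\sum_{j\le k}2^j)$ time for its forced refreshes and $O(1)$ time for its turn. Both totals are $O(\log d)$. ∎

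Now we turn to fringe access, in which there is no finger and the query may name any variable. Here we assume that the grammar is fixed. We treat the left end; the right end is symmetric.

**Theorem 3.** *After $O(g\log\log N)$ preprocessing time, and in $O(g)$ space, we can read the $i$-th letter from either end of any variable in $O(\log(i+1))$ time.*

*Proof.* Let $G=O(g)$ be the number of nodes. For each $k\ge0$ with $R_k<N$ we build a structure for queries with $i\le R_k$. Put $D=R_k$, $P=2^k$ and $M=\lceil2^k/(k+1)\rceil$. Call a node *long* if its length exceeds $D$, and *short* otherwise.

The *successor* of a long node $v=a\cdot b$ is $a$ if $a$ is long. Otherwise the successor is $b$, and $v$ *drops* $a$. The *chain* of $v$ follows successors until it reaches a short node, which drops itself. All dropped nodes are short. By induction on the chain, the nodes dropped along it generate, in order, a prefix of $v$ of length greater than $D$. It therefore suffices to find the dropped node containing position $i$ in $O(P)$ time, since descending in that node takes $O(P)$ time by Theorem 1.

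Classify the long nodes by the number of steps in their chains, modulo $M$, and call those in a smallest class *minor marks*. Classify the minor marks in the same way modulo $MP$, and call those in a smallest class *major marks*. There are at most $G/M$ minor marks and at most $G/(MP)$ major marks. Along any chain, consecutive minor marks are $M$ steps apart and consecutive major marks are $MP$ steps apart.

The *minor stretch* of a minor mark is the part of its chain up to but excluding the next minor mark, or through the end of the chain if there is none. Define *major stretches* likewise. Each minor mark stores the next minor mark and the total length dropped in its minor stretch.

Each major mark stores an AVL tree on the first $D$ major stretches of its chain that drop anything, or on all of them if there are fewer. The tree is annotated with the lengths dropped. We obtain it from the tree of the next major mark by at most one insertion at the front and one deletion at the back. With copying, this takes $O(P)$ new cells.

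The structure thus occupies $O(G/M)$ space and takes $O(G)$ time to build. Since $\sum_k(k+1)/2^k$ converges, all the structures together occupy $O(G)$ space. Each node lists its records in increasing order of $k$, so its record for $k$, if any, can be found in $O(k+1)$ time.

To answer a query at a node $v$, choose the least $k$ with $i\le R_k$. If $v$ is short, descend directly. Otherwise follow the chain of $v$, subtracting dropped lengths from $i$, until reaching the dropped node that contains the position. Do this in the following stages, skipping ahead whenever the position lies in the part about to be passed.

1. Take at most $M$ single steps to a minor mark. Including the tests for marks, this takes $O(M(k+1))=O(P)$ time.
2. Jump over at most $P$ minor stretches to a major mark.
3. Search the tree of this mark for the major stretch containing the position. The tree contains this stretch, because $i\le D$ and each of its stretches drops at least one letter.
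4. Jump over at most $P$ minor stretches to the one containing the position.
5. Take at most $M$ single steps to the dropped node.

Each stage takes $O(P)$ time, and $P=O(\log(i+1))$. ∎

## 4 Simpler Ladders?

A ladder differs from an ordinary binary counter in two ways: it tests capacities, and it does only one carry per addition. We show that dropping either feature makes Theorem 1 false. Let $A_r$ be a variable of length $2^r$ built by repeated doubling, so that its ladders are empty.

First suppose that every carry moves its bundle up a level, regardless of length. Let $X_0$ be a letter. For even $r$, form $X_{r+2}$ from $A_{r+2}$ by appending $X_r$ and then $2^r$ letters, one at a time. By induction $|X_r|<2^{r+1}$, so the left operand wins each of these matches. The right ladder of $X_{r+2}$ has $2^r+1$ items and at most two bundles per level. Its oldest item, $\langle X_r\rangle$, is therefore in a bundle of order at least $r-1$. This gives
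$$h(\langle X_{r+2}\rangle)\ge h(\langle X_r\rangle)+r-1,$$
and the height is $\Omega(\log^2N)$.

Next suppose that we keep the test but continue carrying until no digit is 2. Append $2^t-1$ letters to $A_{2t}$, one at a time, and call the result $Y$. All capacity tests succeed, and the right ladder of $Y$ has $t$ digits equal to 1. Now form the variables $Ya$ for $2^t$ distinct letters $a$. Each creates $t$ bundles containing its own letter. Thus $g=\Theta(2^t)$ rules create $\Omega(g\log g)$ nodes. The usual amortized analysis of a counter fails because $Y$ can be reused.

One might instead hope to replace ladders by conventional balanced trees. Ganardi [6] showed that converting a grammar to an AVL-balanced or weight-balanced one can increase its size by a factor of $\Omega(\log N)$. A linear-size solution must therefore tolerate nodes whose children have very different lengths, as ours does.

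## 5 Remarks

We have shown that a movable finger in a grammar-compressed string can be supported in optimal time and linear space, even while the grammar grows. We have not tried to minimize the constant factors.

Several questions remain. Can fringe access be supported in $O(\log(i+1))$ time with $O(1)$ time per new rule, or at least with linear preprocessing time? Can one add an operation that returns a variable for a substring in $O(\log N)$ time, while concat still takes $O(1)$ time? Ganardi's off-line grammars are *contracting*: each variable on the right side of a rule is shorter than the one on the left by a constant factor. This is stronger than our bound on heights. Can it too be achieved on-line in $O(1)$ time per rule?
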